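# The Price of Choosing a False Discovery Rate Level After Seeing the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Investigators often inspect their p-values before deciding how many discoveries to report and at what false discovery rate (FDR) level. We determine how much the reported level must exceed the Benjamini–Hochberg (BH) level to remain valid under every such choice. For $m$ tests whose null p-values have dependence of order $D$ (for Gaussian tests, the largest eigenvalue of the correlation matrix), we construct levels for all rejection sets with a finite-sample post hoc guarantee. Let $x$ be the BH level of a list times its size, and let $x_*=D^{1/3}m^{2/3}$. BH lists at levels up to $1/2$ need no correction once $x\ge5x_*$. Below $x_*$, the relative correction is asymptotically $\{D\log(x_*/x)/x\}^{1/2}$. We prove that the order of the threshold is optimal among all procedures, and that the correction is optimal, including its constant, among those that do as well at the threshold. For independent p-values, we find the exact constant of the threshold for BH itself. A small randomization also gives FDR control conditionally on the reported level, for arbitrary selection rules.

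## 1 Introduction

A large screening study usually ends with a list of candidates and an FDR level. The BH procedure (Benjamini and Hochberg, 1995) requires the level to be fixed first. In practice the list has to fit a follow-up budget, so investigators look at the q-values (Storey, 2002) and then decide where to cut. The usual guarantee does not cover this choice, and the question is what it costs to restore one.

Gao (2026) avoids the difficulty by restricting what is seen. The level is computed from a pool of real and synthetic p-values with hidden labels, and for independent p-values the FDR is controlled conditionally on that level. Ramdas (2026) allows levels that increase with the evidence, whereas a discovery target makes the level decrease with it.

Two other approaches permit unrestricted choice. E-value methods control the expected ratio of the false discovery proportion (FDP) to the reported level (Wang and Ramdas, 2022; Grünwald, 2024; Xu et al., 2025; Vovk, 2026; Zhu and Simeone, 2026), but they can report much larger levels than BH. Simultaneous FDP bounds (Goeman and Solari, 2011; Katsevich and Ramdas, 2020; Song et al., 2026) can be converted to the same guarantee (Gao, 2026). The closest work on the constructive side is Meah et al. (2024), whose bounds approach the BH level on long lists of independent p-values. These results leave open how large the correction must be, whether it can be zero, and how it depends on dependence.

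We answer these questions for the post hoc guarantee

$$
\mathrm E\Bigl\{\max_{S\ne\emptyset}\frac{\operatorname{FDP}(S)}{\widehat q(S)}\Bigr\}\le1, \tag{1}
$$

where $\widehat q(S)$ is the level attached to the set $S$. Let $x$ be the BH level of a list times its size, let $D$ be the order of dependence defined in Section 2, and let $x_*=D^{1/3}m^{2/3}$.

- **FDR control.** We give explicit levels satisfying (1) in finite samples, with no assumption on the non-null p-values (Theorem 1). They also yield the conditional guarantee of Gao (2026) for any selection rule and under dependence, at the cost of a small probability of an empty output (Corollary 1).
- **Threshold.** Uncorrected BH levels up to $1/2$ satisfy (1) on all lists with $x\ge5x_*$. No procedure can lower the order of this threshold (Theorem 2). Under independence, BH at levels up to $q_{\max}$ changes from invalid to valid at
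$$
x_c=\frac{2}{3\pi^{1/3}}\Bigl(\frac{m\,q_{\max}}{1-q_{\max}}\Bigr)^{2/3} \tag{2}
$$
(Theorem 4).
- **Optimal price.** For $D\log(m/D)\ll x\ll x_*$, our level exceeds the BH level by a fraction at most $\{1+o(1)\}\{D\log(x_*/x)/x\}^{1/2}$. Every valid procedure that does as well as ours near $x_*$, up to a constant factor, must pay this fraction with the same leading constant (Theorem 3).

**Organization.** Section 2 sets up the problem and Section 3 constructs the levels. Section 4 states the guarantees and lower bounds. Section 5 evaluates the formulas numerically. The appendices contain extensions and proofs.

**Notation.** We write $z_+=\max(z,0)$ and $[z]_{[a,b]}=\min\{b,\max(a,z)\}$. An empty infimum is $\infty$, and an empty supremum of nonnegative terms is $0$.

## 2 Problem formulation

Let $P_1,\ldots,P_m$ be p-values and $\mathcal H_0$ the set of true nulls. Put $m_0=|\mathcal H_0|$, $m_1=m-m_0$, $\pi_0=m_0/m$ and $\operatorname{FDP}(S)=|S\cap\mathcal H_0|/\max(|S|,1)$. For a threshold $t$, let

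$$
S(t)=\{i:P_i\le t\},\qquad N(t)=|S(t)|,\qquad V(t)=|S(t)\cap\mathcal H_0|.
$$

The *BH level* of the list $S(t)$ is $mt/N(t)$, so $x=mt$. BH at level $q$ makes $R_q$ rejections and rejects $S_q=S(qR_q/m)$.

**Assumption 1 (Dependence of order $D$).** For a known $D\in[1,m]$, there are uniform variables $U_i\le P_i$, $i\in\mathcal H_0$, such that for all measurable $g_i\ge0$,

$$
\mathrm E\prod_{i\in\mathcal H_0}g_i(U_i)^{1/D}\le\prod_{i\in\mathcal H_0}\Bigl(\int_0^1g_i\Bigr)^{1/D}.
$$

The non-null p-values are unrestricted and may depend on the nulls. Assumption 1 covers the following cases.

1. Independent superuniform nulls have $D=1$, by the randomized probability integral transform.
2. If the nulls split into $D$ groups, each consisting of independent p-values, the assumption follows from Hölder's inequality. This includes independent blocks of size at most $D$ and dependency graphs of degree less than $D$.
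3. Let $X_i$ be centred, jointly Gaussian vectors whose covariance matrix $T$ satisfies $T\preceq D\operatorname{diag}(T_{ii})$. Chen et al. (2015, Theorem 1(i)) prove that $\mathrm E\prod f_i(X_i)\le\prod\{\mathrm Ef_i(X_i)^D\}^{1/D}$ for all measurable $f_i\ge0$. Hence one- and two-sided z-tests, and t-tests on independent Gaussian observations with a common covariance, satisfy the assumption when the null correlation matrix has largest eigenvalue at most $D$.

A *level map* assigns a level $\widehat q(S)\in(0,\infty]$ to each nonempty $S$, using the p-values and possibly independent randomization. It is *valid* if (1) holds for every $\mathcal H_0$ and every distribution satisfying Assumption 1. In that case $\mathrm E\{\operatorname{FDP}(S)/\widehat q(S)\}\le1$ however $S$ is chosen. For a prespecified $q$, any choice with $\widehat q(S)\le q$ has FDR at most $q$. BH itself can lack this last property for correlated two-sided Gaussian tests (Dobriban, 2026).

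To compare level maps, fix $q_{\max}\in(0,1)$ and suppose that $D$ is an integer dividing $m$. In *model $f$*, we draw $m/D$ independent p-values from a density $f$ and repeat each one $D$ times. For $D=1$ this is the usual independent marginal model. With $t=x/m$, let $\mathcal F_x$ be the set of nonincreasing densities whose population BH level $t/\int_0^tf$ is at most $q_{\max}$. The *price* of a level map at $x$ is

$$
\eta(x)=\sup_{f\in\mathcal F_x}\mathrm E_f\Bigl[\frac{\widehat q\{S(t)\}}{mt/N(t)}-1\Bigr]_{[0,1]}, \tag{3}
$$

where the integrand is zero if $S(t)$ is empty. Our upper bounds hold for every data set, so the clipping and the restriction to these models only strengthen the lower bounds.

## 3 Method

Fix $\varepsilon\in(0,1]$. For $x\ge D$, define

$$
\ell(x)=\frac12\Bigl(\log\frac D{\varepsilon^2x}\Bigr)_+,\qquad L(x)=14+\ell(x)+2\log\{1+\ell(x)\},
$$

$$
\Delta(x)=\{2DxL(x)\}^{1/2}+DL(x).
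$$

The margin $\Delta$ allows for an excess of small null p-values. We use it first to estimate the null proportion,

$$
\widehat\pi_0=\Bigl[\inf_{D/m\le\lambda\le1/2}\frac{m-N(\lambda)+\Delta(m\lambda)}{m(1-\lambda)}\Bigr]_{[1/2,1]},
$$

and then to define the level of every nonempty set,

$$
\widehat q(S)=\frac{1+\varepsilon}{|S|}\inf_{D/m\le t\le1}\bigl\{\widehat\pi_0mt+\Delta(mt)+|S\setminus S(t)|\bigr\}. \tag{4}
$$

Similar uses of an envelope, to estimate $\pi_0$ and to pass from threshold lists to all sets, appear in Blanchard et al. (2020) and Meah et al. (2024). For $D\le x=mt\le m$ and $N(t)\ge1$, (4) gives

$$
\widehat q\{S(t)\}\le(1+\varepsilon)\Bigl\{\widehat\pi_0+\frac{\Delta(x)}x\Bigr\}\frac{mt}{N(t)}. \tag{5}
$$

The factor $1+\varepsilon$ pays for the rare occasions on which the margin is exceeded. A smaller $\varepsilon$ therefore helps long lists but requires a wider margin on short ones.

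Our default is $\varepsilon=(D/m)^{1/3}$, for which $D/\varepsilon^2=x_*$. The reason is that a long list with a small BH level shows that $1-\pi_0$ is at least of order $x/m$. This is the slack used to improve BH at a fixed level by Solari and Goeman (2017) and Goeman (2026). It overtakes the relative noise $(D/x)^{1/2}$ at $x_*$.

The constants in (4) are conservative. For short lists of independent p-values, the following closed form is preferable.

**Proposition 1.** *Let $D=1$ and fix $\theta>0$. The map that assigns*

$$
\Bigl(1+\frac1\theta\Bigr)\frac{mt+\theta/2}{N(t)} \tag{6}
$$

*to the list $S(t)$, with $t$ its largest p-value, and $\infty$ to all other sets, is valid.*

With $\theta=(2x_0)^{1/2}$, the reported level times the list size is $x_0+(2x_0)^{1/2}+1/2$ at $x=x_0$. Appendix A extends (6) to conformal p-values and (4) to repeated analyses.

## 4 FDR control and asymptotic optimality

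### 4.1 Post hoc and conditional FDR control

**Theorem 1 (Post hoc FDR control).** *Under Assumption 1, there is a random variable $\xi\ge0$ with $\mathrm E(\xi)\le\varepsilon$ such that the levels (4) satisfy*

$$
\max_{S\ne\emptyset}\frac{\operatorname{FDP}(S)}{\widehat q(S)}\le\frac{1+\xi}{1+\varepsilon}.
$$

*Hence (1) holds, and $\mathrm E\max_S\{\operatorname{FDP}(S)/\widehat q(S)-1\}_+\le\varepsilon$.*

The conditional guarantee cannot hold for every selection rule unless the procedure may override the selection. Under the global null, a rule that reports some level $q<1$ only with nonempty lists has FDP one given that level. A rare override is enough.

**Corollary 1 (Conditional FDR control).** *Fix a set $\mathcal Q$ of $J$ levels in $(0,1)$. Under Assumption 1, let any rule choose a set $S$ and a level $q\in\mathcal Q$ such that $S=\emptyset$ or $\widehat q(S)\le q$. Independently, with probability $J\varepsilon/(1+J\varepsilon)$, replace this pair by the empty set and a uniform draw from $\mathcal Q$. The output $(\widetilde S,\widetilde q)$ satisfies*

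$$
\mathrm E\{\operatorname{FDP}(\widetilde S)\mid\widetilde q\}\le\widetilde q\quad\text{a.s.}
$$

For example, take $\varepsilon=D/m\to0$ and an equally spaced grid with $J\asymp(m/D)^{1/2}$. On lists with $x\asymp m$, the reported level exceeds the BH level by $O[\{D\log(m/D)/m\}^{1/2}]$, and the override has probability $O\{(D/m)^{1/2}\}$. For $D=1$, this is within a factor $(\log m)^{1/2}$ of the rate that Gao (2026) obtains for masked selection without an override.

### 4.2 Asymptotic optimality

**Theorem 2 (Threshold).**

*(a) Let $\varepsilon=(D/m)^{1/3}$. For every data set and every $q\le1/2$ with $qR_q\ge5x_*$, the levels (4) satisfy $\widehat q(S_q)\le q$. Hence, under Assumption 1,*

$$
\mathrm E\sup\{\operatorname{FDP}(S_q)/q:\ q\le1/2,\ qR_q\ge5x_*\}\le1.
$$

*(b) There is a constant $M$, depending only on $q_{\max}$, such that whenever $D$ divides $m$ and $MD\le x\le x_*/M$, every valid level map satisfies*

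$$
\eta(x)+\eta(Mx)\ge M^{-1}(D/x)^{1/2}.
$$

Part (b) shows that no procedure is free of charge on a range of list sizes well below $x_*$. The next theorem gives the exact trade-off between long and short lists.

**Theorem 3 (Optimal price).** *Let $m\to\infty$, with $D$, $\varepsilon$ and $x$ depending on $m$, $D$ dividing $m$, and $(D/m)^{1/3}\le\varepsilon\le1$. Put $\Lambda=\log\{D/(\varepsilon^2x)\}$, and suppose that $\Lambda\to\infty$ and $D\Lambda/x\to0$.*

*(a) The levels (4) satisfy $\eta(D/\varepsilon^2)=O(\varepsilon)$ and $\eta(x)\le\{1+o(1)\}(D\Lambda/x)^{1/2}$.*

*(b) Any valid level maps with $\eta(x_1)=O(\varepsilon)$ for some $x_1\asymp D/\varepsilon^2$ satisfy*

$$
\eta(x)\ge\{1-o(1)\}(D\Lambda/x)^{1/2}.
$$

Since (4) does not depend on $x$, one procedure attains the bound at all these scales. The lower bound allows any use of the data, including closed testing, randomization and estimation of $\pi_0$.

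For independent p-values, the threshold for BH can be located exactly. Let

$$
\Gamma_m(x_0)=\sup\ \mathrm E\sup\{\operatorname{FDP}(S_q)/q:\ q\le q_{\max},\ qR_q\ge x_0\},
$$

where the outer supremum is over all $\mathcal H_0$ and all distributions satisfying Assumption 1 with $D=1$.

**Theorem 4 (Exact threshold for BH).** *If $(1-q_{\max})x_0^{3/2}/(mq_{\max})\to\kappa\in(0,\infty)$, then*

$$
x_0^{1/2}\{\Gamma_m(x_0)-1\}\to\max_{u\ge1}\Bigl[\Bigl\{\frac2\pi\Bigl(1-\frac1u\Bigr)\Bigr\}^{1/2}-\kappa u\Bigr].
$$

*Consequently, with $x_c$ as in (2), for each $\delta\in(0,1)$ and all large $m$, $\Gamma_m(x_0)<1$ if $x_0\ge(1+\delta)x_c$ and $\Gamma_m(x_0)>1$ if $x_0\le(1-\delta)x_c$.*

**Remark 1.** Positive dependence, which suffices for BH at a fixed level, cannot replace Assumption 1. Let all hypotheses be null and all p-values equal one uniform variable $U$. Suppose that the full list receives a level at most $C\max(U,q_{\min})$ whenever $U\le q_{\max}$, where $0<q_{\min}<q_{\max}$. Then (1) forces $C\ge1+\log(q_{\max}/q_{\min})$, however large $m$ is.

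## 5 Numerical results

The values in this section are evaluations of formulas, not simulations. The table gives the ratio of the reported level to the BH level for independent p-values. Its last row is the 99% bound of Katsevich and Ramdas (2020) used by Gao (2026), before rounding and before adding the $0.1$ that converts it to (1).

| | $x=10$ | $x=50$ | $x=100$ | $x=1000$ |
|---|---|---|---|---|
| (6), $\theta=5$ | 1.50 | 1.26 | 1.23 | 1.20 |
| (6), $\theta=20$ | 2.10 | 1.26 | 1.16 | 1.06 |
| Katsevich–Ramdas | 2.94 | 2.73 | 2.70 | 2.67 |

For the breast-cancer data, Gao (2026) reports that BH first reaches 50 discoveries at a level of about $0.22$. Assuming independence, (6) with $\theta=5$ gives that list a level of about $0.33$ or less, even if it was chosen after inspecting all the p-values. In that paper, masked selection gives 64 discoveries at level $0.24$, while the methods allowing unrestricted choice give at most 28 at level $0.50$.

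For $m=20000$ and $q_{\max}=0.2$, formula (2) gives $x_c\approx133$, or about 1330 discoveries at level $0.1$.

## 6 Conclusion

The cost of choosing an FDR level from the data is governed by the estimated number of false discoveries and the order of dependence. It vanishes above a threshold of order $D^{1/3}m^{2/3}$ and follows an exact square-root-logarithmic law below it. The method requires a known bound on $D$, and Remark 1 shows that some such restriction is needed. We have not determined the optimal price when $x/D$ is bounded, or the optimal price of the conditional guarantee.

# Appendices

## A Extensions

### A.1 Extension to conformal p-values

Let $P_i=(1+\sum_{b=1}^B\mathbf 1\{C_b\le T_i\})/(B+1)$, where $T_i$ are test scores and $C_b$ are calibration scores.

**Proposition 2.** *Suppose that the null test scores and the calibration scores are exchangeable and have no ties. Let $\theta$ be a positive integer multiple of $m/(B+1)$, and put $D_B=1+m/(B+1)$. Then the levels (6), with $1+D_B/\theta$ in place of $1+1/\theta$, satisfy (1).*

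### A.2 Extension to repeated analyses

An investigator may also try several test statistics, or add observations until enough discoveries appear. Posch et al. (2009) showed that finitely many interim looks are asymptotically harmless away from the global null. Theorem 1 gives a finite-sample version with the level also chosen post hoc.

Suppose that each of the prespecified analyses $j=1,2,\ldots$ satisfies Assumption 1, with arbitrary dependence between analyses. Fix weights $w_j>0$ with $\sum_jw_j\le1$. In analysis $j$, compute $\Delta$ and $\widehat\pi_0$ with $\varepsilon w_j$ in place of $\varepsilon$, and keep the factor $1+\varepsilon$ in (4). By Theorem 1, every ratio $\operatorname{FDP}/\widehat q$ in every analysis is at most $(1+\sum_j\xi_j)/(1+\varepsilon)$, where $\mathrm E(\xi_j)\le\varepsilon w_j$. Thus (1) holds with the maximum taken over analyses as well as sets.

## B Proofs

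### B.1 Post hoc and conditional FDR control

For $y\ge0$, let

$$
Z(y)=D^{-1}\sum_{i\in\mathcal H_0}\mathbf 1\{U_i\le Dy/m\}-\pi_0y.
$$

Write $Z(I)=Z(b)-Z(a)$ for $I=(a,b]$, and $\varphi(\lambda)=e^\lambda-1-\lambda$. For disjoint intervals $I_j$ and $\lambda_j\ge0$, apply Assumption 1 to $g_i(u)=\exp\sum_j\lambda_j\mathbf 1\{mu/D\in I_j\}$. The integral of $g_i$ is at most $\exp\{(D/m)\sum_j|I_j|(e^{\lambda_j}-1)\}$, so

$$
\mathrm E\exp\sum_j\lambda_jZ(I_j)\le\exp\sum_j|I_j|\varphi(\lambda_j). \tag{7}
$$

The first lemma turns (7) into a maximal inequality with no loss in the exponent.

**Lemma 1.** *For $0<\lambda\le1$, $y\ge0$ and $h=1/(16\lambda^2)$,*

$$
\mathrm E\sup_{y\le u\le y+h}e^{\lambda Z(u)}\le e^{4.2+y\varphi(\lambda)}.
$$

*Proof.* Let $J\ge0$ be the smallest integer with $h2^{-J}\le1/\lambda$. For $0\le j\le J$, split $(y,y+h]$ into $2^j$ equal intervals, and let $M_j$ be the maximum of $Z(I)_+$ over them. Round $u$ up to a point $u'$ of the finest grid. Then $Z(u)\le Z(u')+1/\lambda$, and $(y,u']$ is a disjoint union of at most one interval from each level. Hence

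$$
\sup_u\lambda Z(u)\le1+\lambda Z(y)+\lambda\sum_{j=0}^JM_j.
$$

Put $s=\sum_{j=0}^J2^{-j/2}<3.42$ and $p_j=2^{-j/2}/s$. We have $\lambda/p_j\le1$. This is clear if $J=0$. Otherwise $\lambda<1/16$ and $2^J<1/(8\lambda)$, so $\lambda/p_j\le3.42(\lambda/8)^{1/2}<1$.

Since $\varphi(a)\le a^2$ on $[0,1]$, and $(0,y]$ is disjoint from the grid intervals, (7) gives

$$
\mathrm E\exp\{\lambda Z(y)+\lambda M_j/p_j\}\le e^{y\varphi(\lambda)}\bigl(1+2^je^{s^2/16}\bigr)\le2^{j+1}e^{0.74+y\varphi(\lambda)}.
$$

Apply Hölder's inequality with weights $p_j$. As $\sum_jp_j(j+1)\le(1-2^{-1/2})^{-1}<3.42$, the constant in the exponent is at most $1.74+3.42\log2<4.2$. ∎

We next combine these bounds across scales, as in the stitching arguments of Howard et al. (2021) and Meah et al. (2024). Here the budget is spent on expected relative overshoot instead of crossing probability.

**Lemma 2.** *There is $\zeta\ge0$ with $\mathrm E(\zeta)\le\varepsilon/6$ such that, for all $x=mt\in[D,m]$,*

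$$
V(t)\le\pi_0x+\Delta(x)+\zeta\{x+\Delta(x)\}. \tag{8}
$$

*Proof.* Let $d(y)=\Delta(Dy)/D$ and $\zeta=\sup_{y\ge1}\{Z(y)-d(y)\}_+/\{y+d(y)\}$. Then (8) holds because $U_i\le P_i$.

For $n\ge1$, put $L_n=L(2^nD)$, and split $[2^{n-1},2^n]$ into $\lceil32L_n\rceil\le33L_n$ equal blocks. Consider a block with left endpoint $y$, and set $a=(2L_n/y)^{1/2}$ and $\lambda=a/(1+a)$. The block has length at most $y/(32L_n)\le1/(16\lambda^2)$, so Lemma 1 applies.

Put $d_0=(2yL_n)^{1/2}+L_n$. From $\varphi(\lambda)\le\lambda^2/\{2(1-\lambda)\}$ we obtain $y\varphi(\lambda)+L_n\le\lambda d_0$. Using $z_+\le e^{\lambda z}/\lambda$,

$$
\mathrm E\Bigl(\sup_{\text{block}}Z-d_0\Bigr)_+\le e^{4.2-L_n}/\lambda.
$$

As $L$ is nonincreasing, $d(u)\ge d_0$ and $u+d(u)\ge y(1+a)$ on the block. Moreover, $\lambda y(1+a)=(2yL_n)^{1/2}\ge(2^nL_n)^{1/2}$. Summing over blocks gives

$$
\mathrm E(\zeta)\le33e^{4.2}\sum_{n\ge1}L_n^{1/2}e^{-L_n}2^{-n/2}.
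$$

Write $2^{-n/2}=\varepsilon e^{s_n}$, so that the $s_n$ are spaced by $(\log2)/2$. If $s_n\ge0$, then $L_n=14+s_n+2\log(1+s_n)\le14(1+s_n)$, and the summand is at most $\varepsilon14^{1/2}e^{-14}(1+s_n)^{-3/2}$. If $s_n<0$, the summand is $\varepsilon14^{1/2}e^{-14}e^{s_n}$. Now

$$
\sum_{s_n\ge0}(1+s_n)^{-3/2}\le1+4/\log2<6.8,\qquad\sum_{s_n<0}e^{s_n}<3.5.
$$

Therefore $\mathrm E(\zeta)\le33\times10.3\times14^{1/2}e^{-9.8}\varepsilon<\varepsilon/6$. ∎

*Proof of Theorem 1.* Let $\rho(\lambda)$ be the ratio in the definition of $\widehat\pi_0$. Since $m-N(\lambda)\ge m_0-V(\lambda)$, (8) gives

$$
\pi_0\le\rho(\lambda)+\zeta\,\frac{m\lambda+\Delta(m\lambda)}{m(1-\lambda)}.
$$

If $\rho(\lambda)\le1$, then $\Delta(m\lambda)\le m(1-\lambda)$, so the last fraction is at most $1/(1-\lambda)\le2$. Hence $\pi_0\le\widehat\pi_0+2\zeta$; this is trivial when $\widehat\pi_0=1$. Substituting in (8) and using $\widehat\pi_0\ge1/2$,

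$$
V(t)\le\widehat\pi_0x+\Delta(x)+3\zeta\{x+\Delta(x)\}\le(1+6\zeta)\{\widehat\pi_0x+\Delta(x)\}.
$$

Finally, $|S\cap\mathcal H_0|\le V(t)+|S\setminus S(t)|$. Take the infimum over $t$ and set $\xi=6\zeta$. ∎

*Proof of Corollary 1.* Let $\delta=J\varepsilon/(1+J\varepsilon)$. If the rule chooses level $q$, then $\operatorname{FDP}(S)-q\le q\xi$ by Theorem 1. Hence, for each $q\in\mathcal Q$,

$$
\mathrm E\bigl[\{\operatorname{FDP}(\widetilde S)-q\}\mathbf 1\{\widetilde q=q\}\bigr]\le(1-\delta)q\varepsilon-\delta q/J=0.\qquad∎
$$

*Proof of Proposition 1.* We use the reverse martingale of Reeve (2024). Replacing the null $P_i$ by $U_i$ only increases $V$. After this replacement, $V(t)$ is binomial with parameters $V(s)$ and $t/s$, given $\{V(u):u\ge s\}$, for $t<s$. Thus $\{1+\theta/(mt)\}^{V(t)}$ is a martingale as $t$ decreases from $1$, with initial value at most $e^\theta$. By the maximal inequality,

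$$
\Pr\Bigl[\sup_tV(t)\log\{1+\theta/(mt)\}>\theta+z\Bigr]\le e^{-z}\qquad(z\ge0).
$$

The supremum therefore has mean at most $\theta+1$. Since $\log(1+\theta/x)\ge\theta/(x+\theta/2)$, we obtain $\mathrm E\sup_tV(t)/(mt+\theta/2)\le1+1/\theta$. ∎

*Proof of Proposition 2.* Write $V_j=V\{j/(B+1)\}$ and $\theta=(r-1)m/(B+1)$, with $r\ge2$ an integer. All interleavings of the null and calibration scores are equally likely. Given $V_{j+1}=v$ and $V_{j+2},\ldots,V_{B+1}$, the variable $V_j$ therefore equals $w\in\{0,\ldots,v\}$ with probability $\binom{w+j-1}{j-1}/\binom{v+j}{j}$. Let

$$
H_j=\prod_{s=0}^{r-1}\Bigl(1+\frac{V_j}{j+s}\Bigr)=\binom{V_j+j-1+r}{j-1+r}\Big/\binom{V_j+j-1}{j-1}.
$$

The identity $\sum_{w=0}^v\binom{w+j-1+r}{j-1+r}=\binom{v+j+r}{j+r}$ shows that $H_j$ is a martingale as $j$ decreases. Its initial value satisfies $H_{B+1}\le D_B^r$.

Put $Y=\max_jV_j/\{j+(r-1)/2\}$. Convexity of $s\mapsto\log\{1+V_j/(j+s)\}$ gives $(1+Y)^r\le\max_jH_j$. Hence $\Pr(1+Y>D_Bz)\le z^{-r}$, and $\mathrm E(Y)\le D_B-1+D_B/(r-1)$. Dividing by $D_B-1=m/(B+1)$ yields $\mathrm E\sup_tV(t)/(mt+\theta/2)\le1+D_B/\theta$. ∎

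### B.2 Asymptotic optimality

*Proof of Theorem 2(a).* Put $x=qR_q$ and $t=x/m$. Since $x_*=\varepsilon m$, we have $5\varepsilon\le t\le1/2$, so $\varepsilon\le0.1$. As $x\ge5D/\varepsilon^2$, we have $L(x)=14$ and

$$
\Delta(x)/x\le(28/5)^{1/2}\varepsilon+14\varepsilon^2/5\le2.65\varepsilon.
$$

Take $\lambda=t$ in the definition of $\widehat\pi_0$. Since $N(t)=R_q\ge2x$,

$$
\rho(t)=1-\frac{R_q-x-\Delta(x)}{m-x}\le1-0.735\,t\le1-3.67\varepsilon.
$$

The right side exceeds $1/2$, so it also bounds $\widehat\pi_0$. By (5), $\widehat q(S_q)\le(1+\varepsilon)(1-\varepsilon)q\le q$. Now apply Theorem 1. ∎

*Proof of Theorem 3(a).* By (5), $\eta(x)\le\varepsilon+(1+\varepsilon)\Delta(x)/x$. At $D/\varepsilon^2$ this is $O(\varepsilon)$. At the given $x$, we have $L(x)\sim\Lambda/2$, so $\Delta(x)/x\sim(D\Lambda/x)^{1/2}$. Also $\varepsilon=e^{-\Lambda/2}(D/x)^{1/2}$ is of smaller order. ∎

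The lower bounds follow from a two-point argument in the spirit of Brown and Low (1996). A rare excess of small null p-values looks like a typical sample from a model with slightly more signal. An accurate procedure must understate the FDP on that event, and accuracy on a long list leaves little room to pay for this.

**Lemma 3.** *Consider a sequence of problems and valid level maps with $D$ dividing $m$, $x_1\le m$ and*

$$
\eta(x_1)+(D/x_1)^{1/2}+x_1/m=O(\varepsilon).
$$

*If $\Lambda=\log\{D/(\varepsilon^2x)\}\to\infty$ and $D\Lambda/x\to0$, then $\eta(x)\ge\{1-o(1)\}(D\Lambda/x)^{1/2}$.*

*Proof.* Write $q=q_{\max}$, $n=m/D$, $t=x/m$, $t_1=x_1/m$, $y=x/D$ and $w=(\Lambda/y)^{1/2}$. The hypotheses imply that $y\to\infty$, $w\to0$, $\varepsilon=o(y^{-1/2})$, $t_1\to0$ and $t/t_1\to0$.

*Step 1: validity makes understatement rare.* Under a law $\mathbb P$, draw $n$ independent labelled p-values and repeat each $D$ times. Null values have subdensity $\rho=(1-t_1/q)/(1-t_1)$ on $(0,1)$. Non-null values have subdensity $1/q-\rho$ on $(0,t_1]$. Then $1-\rho\le t_1/q=O(\varepsilon)$, and the unlabelled values follow a model in $\mathcal F_{x_1}$. Given the labels, Assumption 1 holds, so (1) holds under $\mathbb P$.

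Let $\widehat V=N(t)\widehat q\{S(t)\}$ and $r=V(t)/\widehat V$, both taken as zero for an empty list. Define $\widehat V_1$ and $r_1$ in the same way at $t_1$. Since $\max(r,r_1)\ge\min(r_1,1)+(r-1)_+$, (1) implies

$$
\mathrm E_{\mathbb P}(r-1)_+\le\mathrm E_{\mathbb P}(1-r_1)_+.
$$

Considering separately the cases $\widehat V_1/x_1\le1$, $1<\widehat V_1/x_1<2$ and $\widehat V_1/x_1\ge2$ shows that

$$
(1-r_1)_+\le\{1-V(t_1)/x_1\}_++[\widehat V_1/x_1-1]_{[0,1]}.
$$

As $V(t_1)/D$ is binomial with parameters $n$ and $\rho t_1$, the right side has mean at most $1-\rho+(D/x_1)^{1/2}+\eta(x_1)=O(\varepsilon)$. By Markov's inequality, the event $A=\{r\ge1+y^{-1/2}\}$ satisfies

$$
\mathbb P(A)=O(\varepsilon y^{1/2})=O(e^{-\Lambda/2}). \tag{9}
$$

*Step 2: a low price makes understatement common under a nearby law.* Suppose that $\eta(x)\le(1-3\gamma)w$ along a subsequence, for some fixed $\gamma\in(0,1/3)$. Put $\delta=(1-\gamma)w$ and $\delta'=\delta t/(1-t_1)$. Obtain a law $\mathbb Q$ from $\mathbb P$ by multiplying the null subdensity by $1+\delta$ on $(0,t]$ and by $1-\delta'$ on $(t_1,1)$. The total mass is unchanged, and the unlabelled values now follow a model in $\mathcal F_x$.

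The variable $\widehat V$ does not use the labels. Hence (3) and Markov's inequality give

$$
\mathbb Q\{\widehat V/x\le1+(1-2\gamma)w\}\ge1-\frac{1-3\gamma}{1-2\gamma}\ge\gamma.
$$

Under $\mathbb Q$, Chebyshev's inequality gives

$$
V(t)/x=\rho(1+\delta)+O_p(y^{-1/2})=1+(1-\gamma)w+o_p(w).
$$

Since $y^{-1/2}=o(w)$, it follows that $\mathbb Q(A)\ge\gamma-o(1)$.

*Step 3: change of measure.* The log-likelihood ratio $\mathcal L=\log(d\mathbb Q/d\mathbb P)$ is a sum of $n$ independent terms. Under $\mathbb Q$, its mean is

$$
n\rho t(1+\delta)\log(1+\delta)+n\rho(1-t_1)(1-\delta')\log(1-\delta')=\{1+o(1)\}y\delta^2/2,
$$

because the first-order terms cancel and $n\delta'^2=O(ty\delta^2)$. Its variance is $O(y\delta^2)$, and $y\delta^2=(1-\gamma)^2\Lambda\to\infty$. Thus $\mathbb Q\{\mathcal L\le(1-\gamma)\Lambda/2\}\to1$, and

$$
\mathbb P(A)=\mathrm E_{\mathbb Q}(e^{-\mathcal L}\mathbf 1_A)\ge\{\gamma-o(1)\}e^{-(1-\gamma)\Lambda/2}.
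$$

This contradicts (9). Any randomization in the level map has the same law under $\mathbb P$ and $\mathbb Q$ and does not affect the argument. ∎

*Proof of Theorem 3(b).* We have $(D/x_1)^{1/2}=O(\varepsilon)$. Also $x_1/m=O\{D/(m\varepsilon^2)\}=O(\varepsilon)$, because $\varepsilon^3\ge D/m$. Apply Lemma 3. ∎

*Proof of Theorem 2(b).* If the claim fails, there is a counterexample for each integer $M$. Take $x_1=Mx$ and $\varepsilon=(D/x_1)^{1/2}$. Then $\eta(x_1)\le\varepsilon$ and

$$
x_1/m=M(D/x)^{1/2}(x/x_*)^{3/2}\le\varepsilon.
$$

As $M\to\infty$, $\Lambda=\log M\to\infty$ and $D\Lambda/x\le(\log M)/M\to0$. Lemma 3 gives $\eta(x)\ge\{1-o(1)\}(D\log M/x)^{1/2}$, which contradicts $\eta(x)<M^{-1}(D/x)^{1/2}$. ∎

### B.3 The exact threshold for BH

*Proof of Theorem 4.* Write $b=q_{\max}$, and let $T$ be the inner supremum in $\Gamma_m(x_0)$. For $D=1$, Assumption 1 makes the $U_i$ independent: applying it to $\mathbf 1_{A_i}$ for all cells of a product partition forces equality in each cell.

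Put $M(x)=x^{-1}\sum_{i\in\mathcal H_0}\mathbf 1\{U_i\le x/m\}$. This is a reverse martingale with mean $\pi_0$ and variance at most $1/x$. For fixed $c>0$, Doob's inequality gives

$$
G_c=\sup_{cx_0\le x\le m}|M(x)-\pi_0|,\qquad\mathrm E(G_c^2)\le4/(cx_0). \tag{10}
$$

We have $x_0\to\infty$ and $x_0/m\to0$. If $\pi_0\to1$, the functional central limit theorem for the uniform tail empirical process gives

$$
x_0^{1/2}\{M(sx_0)-\pi_0\}\Rightarrow W(s)/s \tag{11}
$$

on compact subsets of $(0,\infty)$, where $W$ is Brownian motion. By (10), expectations of maxima also converge. Time inversion and the reflection principle give

$$
\mathrm E\sup_{1\le s\le u}W(s)/s=\psi(u),\qquad\psi(u)=\{2(1-1/u)/\pi\}^{1/2}.
$$

*Upper bound.* Take any sequence of distributions, and pass to a subsequence along which $bm_1/\{(1-b)x_0\}\to u\in[0,\infty]$. Then $x_0^{1/2}(1-\pi_0)\to\kappa u$. For a level $q$ allowed in $T$, put $x=qR_q\ge x_0$. We have

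$$
\operatorname{FDP}(S_q)/q\le M(x),\qquad x\le b\{m_1+xM(x)\}.
$$

In particular $T\le\pi_0+G_1$. If $u=\infty$, then $x_0^{1/2}\{\mathrm E(T)-1\}\to-\infty$ by (10).

Suppose that $u<\infty$, and fix $u'>u$. For a small enough fixed $\delta>0$ and all large $m$, every allowed level satisfies $x\le bm_1/(1-b-b\delta)\le u'x_0$ on the event $\{G_1\le\delta\}$. By (10), the complement contributes $O(1/x_0)$ to $\mathrm E(T)$.

If $u<1$, choose $u'<1$. No level is then allowed on $\{G_1\le\delta\}$, so $\mathrm E(T)\to0$. If $u\ge1$, (11) gives

$$
\limsup x_0^{1/2}\{\mathrm E(T)-1\}\le\psi(u')-\kappa u.
$$

Let $u'$ decrease to $u$.

*Lower bound.* Fix $u>1$. Set $m_1=\lceil ux_0(1-b)/b\rceil$ non-null p-values equal to zero, and let the nulls be independent and uniform. For $s\in(1,u)$, put $q_s=sx_0/(m_1+sx_0)<b$ and $X_s=q_sR_{q_s}$. Then $R_{q_s}=m_1+X_sM(X_s)$, so

$$
\frac{\operatorname{FDP}(S_{q_s})}{q_s}=M(X_s),\qquad\frac{X_s}{sx_0}=\frac{1-q_s}{1-q_sM(X_s)}.
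$$

Also $X_s\ge q_sm_1\ge(1-b)x_0$. By (10) with $c=1-b$, we have $\Pr(|X_s/x_0-s|>\delta)=O(1/x_0)$ for each $\delta>0$.

Let $\mathcal S\subset(1,u)$ be finite. Outside an event of probability $O(1/x_0)$, all the levels $q_s$, $s\in\mathcal S$, are allowed in $T$. By (10) and the Cauchy–Schwarz inequality,

$$
\mathrm E(T)\ge\mathrm E\max_{s\in\mathcal S}M(X_s)-O(1/x_0).
$$

The limit in (11) is continuous and $X_s/x_0\to s$ in probability. With the uniform integrability from (10), this yields

$$
\liminf x_0^{1/2}\{\mathrm E(T)-1\}\ge\mathrm E\max_{s\in\mathcal S}W(s)/s-\kappa u.
$$

Let $\mathcal S$ become dense in $(1,u)$, and take the supremum over $u$. This proves the stated limit.

Finally, $\psi(u)/u$ is maximized at $u=3/2$, with value $\kappa_c=\{8/(27\pi)\}^{1/2}$. The limit is therefore positive for $\kappa<\kappa_c$ and negative for $\kappa>\kappa_c$. The value $\kappa_c$ corresponds to $x_0\sim x_c$, and $\Gamma_m$ is nonincreasing in $x_0$, which proves the last claim. ∎
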